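\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathscr{L}}

\title{An elementary proof of finiteness for irreducible components of Rapoport-Zink spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
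\maketitle

\begin{abstract}
We give a short proof that the irreducible components of a Rapoport-Zink space of PEL type
form finitely many orbits under the group of self-quasi-isogenies.
The datum may be ramified or non-basic, and its group may be disconnected.
The proof uses linear algebra in one isocrystal and $p$-adic compactness.
Neither abelian varieties nor Bruhat-Tits buildings are needed.
\end{abstract}

\section{Introduction}
Let $\X$ be a $p$-divisible group over $\overline{\F}_p$, equipped up to isogeny with a polarization
and an action of a semisimple $\Q_p$-algebra $B$.
Rapoport and Zink \cite{RZ} attached to such data a formal scheme $\M$, which parametrizes chains of
$p$-divisible groups with quasi-isogenies from $\X$.
Its reduced subscheme $\Mbar$ is locally of finite type over $\overline{\F}_p$, and usually has infinitely many
irreducible components. They are permuted by the group $J$ of self-quasi-isogenies of $\X$ that respect
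the additional structures. Finiteness of the number of orbits is the geometric reason why the $\ell$-adic
cohomology of the Rapoport-Zink tower is finitely generated over $J$ at each level \cite[\S 4]{Mieda}.

The purpose of this paper is to give a simple proof of this finiteness.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
For every Rapoport-Zink datum of PEL type, the irreducible components of $\Mbar$ form finitely many $J$-orbits.
\end{thm}

Fargues \cite[Th\'eor\`eme 2.4.13]{Fargues} proved this for unramified data.
Mieda \cite[Theorem 1.1]{Mieda} allowed ramification, under the hypothesis that $\X$ with its structures
comes from an abelian variety up to isogeny. His proof extends Oort's leaves and Mantovan's almost product structure
to a ramified moduli space of abelian varieties.
Hamacher and Viehmann \cite{HV} later proved the corresponding statement for affine Deligne-Lusztig varieties
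of all connected reductive groups, with no such hypothesis.
Their argument rests on a boundedness theorem in the Bruhat-Tits building. That theorem was obtained by Rapoport and Zink
\cite{RZ99} from Landvogt's embedding theorem, and again by Cornut and Nicole \cite{CN} from the metric geometry of the building.
Thus, for connected groups, it was already known that Mieda's hypothesis is unnecessary.
Our contribution is the proof, which needs none of these tools and does not distinguish
connected groups from disconnected ones.

The strategy is as follows. A point of $\Mbar$ gives a Dieudonn\'e lattice in the isocrystal $N$ of $\X$.
As in \cite{HV}, it is enough to move every such lattice into a fixed bounded set by an element of $J$.
We first do so by an automorphism $a$ of $N$ that need not respect the additional structures.
That this is possible is a theorem of Manin.
The automorphism $a$ carries the $B$-action and the polarization to new ones, whose denominators are bounded.
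The point is that these commute with Frobenius, so they lie in a finite-dimensional vector space over $\Q_p$,
where bounded closed sets are compact.
Two explicit formulas show that nearby structures are conjugate by an automorphism close to $1$.
Hence only finitely many structures occur up to such automorphisms,
and this allows us to correct $a$ to an element of $J$ at bounded cost.

Each ingredient has a precedent.
Manin's theorem is \cite[Theorems 3.4, 3.5]{Manin}. We include a proof, assembled from the saturation argument of
\cite[Proposition 2.17]{RZ} and \cite{Zink} and from the use of minimal Dieudonn\'e modules in \cite[\S 5]{dJO} and \cite{Yu}.
The two formulas are the classical averaging operator for separable algebras and the binomial series for a square root.
Oort \cite[\S 3]{Oort} showed, by classification, that a $p$-divisible group has finitely many principal
quasi-polarizations up to isomorphism; our compactness argument takes the place of such a classification.
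For abelian varieties, Orr \cite[\S 1.3]{Orr} points out that finiteness of polarizations lets one pass from
isogenies of bounded degree to polarized isogenies of bounded degree. Our last step is a local analogue of his remark.

The paper is organized as follows. Section \ref{sec:RZ} fixes the setting and lists the standard facts that we use.
Section \ref{sec:proof} contains the whole proof.
In Section \ref{sec:app} we deduce a criterion for $\Mbar$ to be quasi-compact modulo the center of $J$.

\medbreak
\noindent{\bfseries Notation}\quad
Let $p>2$ be a prime. We put $k=\overline{\F}_p$, $W=W(k)$ and $K_0=W[1/p]$, and write $\sigma$ for the Frobenius of $K_0$.
We write $\Q_{p^s}\subset K_0$ for the unramified extension of $\Q_p$ of degree $s$, and $\Z_{p^s}$ for its ring of integers.
For $W$-lattices $M$, $M'$ in a finite-dimensional $K_0$-vector space, put
\[
 d(M,M')=\min\{m\ge 0\mid p^mM\subset M'\subset p^{-m}M\}.
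\]
This is a metric, invariant under linear automorphisms.
The dual of $M$ under a non-degenerate alternating form $\psi$ is denoted by $M^\psi$.
We have $d(M^\psi,M'^\psi)=d(M,M')$.

\section{Rapoport-Zink spaces}\label{sec:RZ}
\subsection{Statement of the main theorem}
Fix a Rapoport-Zink datum $(B,\OO_B,*,V,\langle\ ,\ \rangle,\LL,b,\mu)$ of PEL type,
as in \cite[Definition 3.18]{RZ} and \cite[\S 2.1]{Mieda}. No admissibility condition on $(b,\mu)$ is required.
Thus $B$ is a finite-dimensional semisimple $\Q_p$-algebra with an involution $*$ and a $*$-stable maximal order $\OO_B$.
The finite faithful $B$-module $V$ carries a non-degenerate alternating form with
$\langle\beta v,w\rangle=\langle v,\beta^*w\rangle$.
The set $\LL$ is a self-dual multi-chain of $\OO_B$-lattices in $V$.
In particular, if $B=\prod_i B_i$ with $B_i$ simple, then $\LL$ consists of the sums $\bigoplus_i L_i$, where $L_i$ runs through
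a totally ordered set of lattices in $B_iV$ that is stable under $p^{\Z}$.
The element $b$ is a $B$-linear similitude of $N=V\otimes_{\Q_p}K_0$ with multiplier $p$,
and the isocrystal $(N,\Phi)$ with $\Phi=b\sigma$ has slopes in $[0,1]$.
The cocharacter $\mu$ determines the weight space $V_0$ in condition (e) below.

Let $\X$ be a $p$-divisible group over $k$ whose covariant Dieudonn\'e module $\Lambda=\D(\X)$ is a lattice in $(N,\Phi)$. Put
\[
 A=\End(N,\Phi)=\End(\X)\otimes_{\Z_p}\Q_p.
\]
This is a finite-dimensional $\Q_p$-algebra. The action of $B$ is a homomorphism $\iota_0\colon B\to A$.
The form $\langle\ ,\ \rangle$ extends to a form $\psi_0$ on $N$, which corresponds to a quasi-polarization
$\lambda_0\colon\X\to\X^\vee$.
The group $J$ consists of the elements of $A^\times$ that commute with $\iota_0(B)$ and preserve $\psi_0$ up to a factor in $\Q_p^\times$.

We only need the values of the Rapoport-Zink space $\M$ on $k$-schemes.

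\begin{defn}[{\cite[Definition 3.21, 3.23]{RZ}}]\label{defn:RZ}
For a $k$-scheme $S$, an element of $\M(S)$ is an isomorphism class of families $\{(X_L,\rho_L)\}_{L\in\LL}$,
where $X_L$ is a $p$-divisible group over $S$ and $\rho_L\colon\X_S\to X_L$ is a quasi-isogeny, subject to the following conditions.
\begin{enumerate}
 \item[(a)] $\rho_L\,\iota_0(\beta)\,\rho_L^{-1}$ is an endomorphism of $X_L$ for all $\beta\in\OO_B$.
 \item[(b)] If $L\subset L'$, then $\rho_{L'}\rho_L^{-1}$ is an isogeny of height $\log_p\#(L'/L)$.
 \item[(c)] If $\gamma\in B^\times$ normalizes $\OO_B$, then $\rho_{\gamma L}\,\iota_0(\gamma)\,\rho_L^{-1}$ is an isomorphism.
 \item[(d)] Locally on $S$ there is $c\in\Q_p^\times$ such that
 $(\rho_{L^\vee}^\vee)^{-1}\circ c\lambda_0\circ\rho_L^{-1}\colon X_L\to(X_{L^\vee})^\vee$ is an isomorphism for all $L$.
 \item[(e)] $\det(\beta;\Lie X_L)=\det(\beta;V_0)$ as polynomial functions of $\beta\in\OO_B$.
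\end{enumerate}
An element $h\in J$ acts by replacing each $\rho_L$ with $\rho_Lh^{-1}$.
\end{defn}

By \cite[Theorem 3.25]{RZ}, $\M$ is a formal scheme whose reduced subscheme $\Mbar$ is locally of finite type over $k$.
Let $\Irr(\Mbar)$ be the set of its irreducible components.

\begin{thm}\label{thm:main}
The set $J\backslash\Irr(\Mbar)$ is finite.
\end{thm}

Besides Dieudonn\'e theory over $k$ and the Dieudonn\'e-Manin classification of isocrystals,
we use one fact on $p$-divisible groups.
For a quasi-isogeny over a $k$-scheme $S$, the height is locally constant,
and the condition of being an isogeny is represented by a closed subscheme of $S$ \cite[Proposition 2.9]{RZ}.

\subsection{Dieudonn\'e lattices}
A point $x\in\M(k)=\Mbar(k)$ gives lattices $M_L(x)=\D(\rho_L)^{-1}\D(X_L)$ in $N$.
They are stable under $\Phi$ and $\iota_0(\OO_B)$, and $M_L(hx)=hM_L(x)$ for $h\in J$.
By (b) and (c), the map $L\mapsto M_L(x)$ preserves inclusions and commutes with multiplication by $p$.
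By (d), there is $c_x\in\Q_p^\times$ with $M_{L^\vee}(x)=M_L(x)^{c_x\psi_0}$.

Fix one lattice $L_0\in\LL$ and write $M(x)=M_{L_0}(x)$.
For each $L\in\LL$ choose $e_L\ge 0$ with $p^{e_L}L_0\subset L\subset p^{-e_L}L_0$, and put $e=e_{L_0^\vee}$.
Then for every $x$ we have
\begin{equation}\label{eq:chain}
 d\bigl(M(x),M_L(x)\bigr)\le e_L,\qquad d\bigl(M(x),M(x)^{c_x\psi_0}\bigr)\le e.
\end{equation}
Finally, for $m\ge 0$ put
\[
 \Omega_m=\{x\in\M(k)\mid d(M(x),\Lambda)\le m\}.
\]

\section{Proof of the main theorem}\label{sec:proof}
\subsection{First reduction}
The following lemma is implicit in the construction of $\M$ in \cite{RZ}. It is the only geometric step.

\begin{lem}\label{lem:qc}
Each $\Omega_m$ is contained in a quasi-compact open subset of $\Mbar$.
\end{lem}

\begin{proof}
The central subgroup $Z=\prod_ip^{\Z}$ of $\prod_iB_i^\times$ acts freely on $\LL$ with finitely many orbits.
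Let $\LL_0$ be a set of representatives, and put $n=m+\max_{L\in\LL_0}e_L$.
Let $T$ be the scheme of tuples $(H_L)_{L\in\LL_0}$ of finite locally free subgroup schemes of $\X[p^{2n}]$.
It is closed in a finite disjoint union of products of Grassmannians, hence of finite type over $k$.
Over $T$ we define a family by
\[
 X_{zL}=\X_T/H_L,\qquad \rho_{zL}=p^{-n}\,\mathrm{pr}_L\circ\iota_0(z)^{-1}\qquad(z\in Z,\ L\in\LL_0),
\]
where $\mathrm{pr}_L$ is the quotient map.

Conditions (a)--(d) ask that certain quasi-isogenies be isogenies, in (b)--(d) of prescribed height.
Indeed, in (a) it suffices to consider $\beta\in\OO_B\cap B^\times$, since these elements generate $\OO_B$ additively.
In (d) only the valuation of $c$ matters, and the heights allow at most one value on each connected component of $T$.
So (a)--(d) are closed conditions, and so is the polynomial identity (e).
Together they define a closed subscheme $T'\subset T$ and a morphism $T'_{\mathrm{red}}\to\Mbar$.

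Let $x\in\Omega_m$ and $L\in\LL_0$. By \eqref{eq:chain} we have $d(M_L(x),\Lambda)\le n$,
so $p^n\rho_L$ is an isogeny whose kernel lies in $\X[p^{2n}]$.
By (c), these kernels give a point of $T'(k)$ that maps to $x$.
Hence $\Omega_m$ lies in the image of $T'_{\mathrm{red}}$, which is quasi-compact.
\end{proof}

We will see that this reduces Theorem \ref{thm:main} to the next statement.

\begin{prop}\label{prop:bounded}
There is an integer $m\ge 0$ such that $\M(k)=J\cdot\Omega_m$.
\end{prop}

\subsection{Lattices without additional structures}
In this subsection $(N,\Phi)$ may be any isocrystal over $k$, and $\Lambda$ any lattice in it.

\begin{lem}[Manin]\label{lem:Manin}
There is an integer $m_0$ with the following property. For every lattice $M\subset N$ with $\Phi M\subset M$,
some $a\in\Aut(N,\Phi)$ satisfies $d(aM,\Lambda)\le m_0$.
\end{lem}

\begin{proof}
The assertion does not depend on $\Lambda$, and we may replace $M$ by a $\Phi$-stable lattice
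whose distance from $M$ is bounded independently of $M$.
We use induction on $n=\dim N$, the case $n=0$ being trivial.
Let $r/s$ be the smallest slope, in lowest terms. We may assume $r\ge 0$, as otherwise there is no $M$.
Put $\tau=p^{-r}\Phi^s$ and $P=\{v\in N\mid\tau v=v\}$. The Dieudonn\'e-Manin classification gives a decomposition of isocrystals
\[
 N=(K_0\otimes_{\Q_{p^s}}P)\oplus N',\qquad \tau^i\to 0\ \text{ on }N'.
\]
Here $P\ne 0$ is a vector space over the division algebra $D=\Q_{p^s}[\Phi]$,
defined by $\Phi^s=p^r$ and $\Phi\alpha=\sigma(\alpha)\Phi$.

First we make $M$ stable under $\tau$. The powers of $\tau$ are bounded, so $M^+=\sum_{i\ge0}\tau^iM$ is a lattice.
Let $F_i$ be the image of $M+\tau M+\dots+\tau^{i-1}M$ in $M^+/pM^+$, with $F_0=0$.
Since $F_{i+1}=F_1+\tau F_i$, this increasing sequence is constant as soon as two consecutive terms agree.
Hence $F_n=M^+/pM^+$, and Nakayama's lemma gives
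\[
 M\subset M^+=M+\tau M+\dots+\tau^{n-1}M\subset p^{-rn}M.
\]
Replacing $M$ by $M^+$, we may assume $\tau M\subset M$.

Next we split $M$. Put $Q=M\cap P$ and $M'=M\cap N'$. Both $Q/pQ$ and $M'/pM'$ inject into $M/pM$.
An $\F_{p^s}$-basis of $Q/pQ$ is fixed by $\tau$, so it remains linearly independent over $k$:
given a shortest relation with one coefficient equal to $1$, apply $\tau$ and subtract.
Now $\tau$ is bijective on the $k$-span of this basis and nilpotent on $M'/pM'$.
So these two subspaces meet in $0$, and their dimensions add up to $n$.
By Nakayama's lemma, $M=(W\otimes_{\Z_{p^s}}Q)\oplus M'$.

The induction hypothesis applies to $M'\subset N'$, so it remains to treat $Q$.
Let $\OO_D$ be the maximal order of $D$, and choose $j$ with $p^j\OO_D\subset\Z_{p^s}[\Phi]$.
As $Q$ is stable under $\Z_{p^s}[\Phi]$, we have $Q\subset\OO_DQ\subset p^{-j}Q$.
We may therefore assume that $Q$ is an $\OO_D$-lattice.
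Such lattices are free, because $\OO_D$ is a non-commutative discrete valuation ring.
Hence an element of $\Aut_D(P)$ carries $Q$ to a fixed lattice,
and it extends to an automorphism of the isocrystal $K_0\otimes_{\Q_{p^s}}P$.
\end{proof}

\subsection{Rigidity of additional structures}
We return to the setting of Section \ref{sec:RZ}.
Let $\mathcal{P}$ be the space of alternating $K_0$-bilinear forms $\psi$ on $N$ with
$\psi(\Phi v,\Phi w)=p\,\sigma(\psi(v,w))$.
Each of them is $\psi_0(t\,\cdot,\cdot)$ for a unique $t\in A$, so $\mathcal{P}$ is finite-dimensional over $\Q_p$.

\begin{defn}
Let $\Sigma$ be the set of pairs $(\iota,\psi)$, where $\iota\colon B\to A$ is a homomorphism of $\Q_p$-algebras,
$\psi\in\mathcal{P}$ is non-degenerate, and $\psi(\iota(\beta)v,w)=\psi(v,\iota(\beta^*)w)$ for all $\beta\in B$.
We give $\Sigma$ the $p$-adic topology induced from $\Hom_{\Q_p}(B,A)\times\mathcal{P}$. The group $A^\times$ acts on it by
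\[
 a\cdot(\iota,\psi)=\bigl(a\iota a^{-1},\ \psi(a^{-1}\cdot,a^{-1}\cdot)\bigr).
\]
Let $U$ be the stabilizer of $\Lambda$ in $A^\times$. It is a neighborhood of $1$ in $A$.
\end{defn}

\begin{lem}\label{lem:rigid}
Every $U$-orbit in $\Sigma$ is open.
\end{lem}

\begin{proof}
Let $(\beta_i)$ and $(\beta_i')$ be dual bases of $B$ for the form $\Tr(\beta\beta')$,
where $\Tr$ is the trace of the regular representation.
This form is non-degenerate, since $B$ is semisimple of characteristic $0$. For all $\beta\in B$ we have
\begin{equation}\label{eq:sep}
 \sum_i\beta\beta_i\otimes\beta_i'=\sum_i\beta_i\otimes\beta_i'\beta,\qquad \sum_i\beta_i\beta_i'=1.
\end{equation}
Indeed, both sides of the first identity equal $\sum_{i,j}\Tr(\beta\beta_i\beta_j')\,\beta_j\otimes\beta_i'$,
and the second follows from $\Tr(\beta)=\sum_i\Tr(\beta\beta_i\beta_i')$.

Fix $(\iota,\psi)\in\Sigma$, and let $(\iota',\psi')\in\Sigma$ tend to it. Put
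\[
 u=\sum_i\iota(\beta_i)\,\iota'(\beta_i')\in A.
\]
By \eqref{eq:sep}, $\iota(\beta)u=u\,\iota'(\beta)$ for all $\beta$, and $u$ tends to $1$.
So eventually $u\in U$ and $u\cdot(\iota',\psi')=(\iota,\psi'')$, where $\psi''$ tends to $\psi$.

Write $\psi''(v,w)=\psi(tv,w)$ with $t\in A$. Then $t$ tends to $1$.
It is self-adjoint for $\psi$ because both forms are alternating,
and it commutes with $\iota(B)$ because both forms are compatible with $\iota$.
For $t$ close to $1$, the series
\[
 q=\sum_{j\ge0}\binom{1/2}{j}(t-1)^j\in\Q_p[t]
\]
converges to a square root of $t$ lying in $U$. It is again self-adjoint and commutes with $\iota(B)$.
Thus $\psi''(v,w)=\psi(qv,qw)$, and $qu\cdot(\iota',\psi')=(\iota,\psi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
By Lemma \ref{lem:Manin}, for each $x\in\M(k)$ we can choose $a_x\in A^\times$ with $d(a_xM(x),\Lambda)\le m_0$. Put
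\[
 s_x=a_x\cdot(\iota_0,c_x\psi_0)\in\Sigma.
\]
Write $s_x=(\iota,\psi)$ and $M=a_xM(x)$. Then $M$ is stable under $\iota(\OO_B)$,
and $d(M,M^\psi)\le e$ by \eqref{eq:chain}. With $n=2m_0+e$, we obtain
\begin{equation}\label{eq:bound}
 \iota(\OO_B)\Lambda\subset p^{-n}\Lambda,\qquad d(\Lambda,\Lambda^\psi)\le n.
\end{equation}
In a basis of $\Lambda$, this says that the matrices $\iota(\beta)$ for $\beta\in\OO_B$, the Gram matrix of $\psi$,
and the inverse of that Gram matrix have entries in $p^{-n}W$.
The last bound keeps the Gram determinant away from $0$.
So the subset of $\Sigma$ defined by \eqref{eq:bound} is closed and bounded in the finite-dimensional $\Q_p$-vector space
$\Hom_{\Q_p}(B,A)\times\mathcal{P}$, and is therefore compact.
By Lemma \ref{lem:rigid}, it meets only finitely many $U$-orbits.

Consequently there is a finite set $Y\subset\M(k)$ such that, for every $x\in\M(k)$,
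we have $u\cdot s_x=s_y$ for some $y\in Y$ and $u\in U$.
The element $h=a_y^{-1}ua_x$ carries $(\iota_0,c_x\psi_0)$ to $(\iota_0,c_y\psi_0)$, so it belongs to $J$.
Since $u\Lambda=\Lambda$,
\[
 d\bigl(M(hx),a_y^{-1}\Lambda\bigr)=d\bigl(ua_xM(x),\Lambda\bigr)\le m_0.
\]
Hence $hx\in\Omega_m$ for any $m$ with $m\ge m_0+d(a_y^{-1}\Lambda,\Lambda)$ for all $y\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m$ as in Proposition \ref{prop:bounded}, and a quasi-compact open subset $\mathcal{U}\supset\Omega_m$ of $\Mbar$
as in Lemma \ref{lem:qc}. Every irreducible component of $\Mbar$ has a $k$-point, so one of its $J$-translates meets $\mathcal{U}$.
As $\mathcal{U}$ is noetherian, only finitely many components meet it.
\end{proof}

\section{An application}\label{sec:app}
Let $Z_J$ be the center of $J$. The following criterion is proved in \cite[\S 4.1]{Mieda} when $b$ comes from an abelian variety.
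Proposition \ref{prop:bounded} gives it in general.

\begin{thm}
Assume that $\M$ is non-empty. Then $Z_J\backslash\Mbar$ is quasi-compact if and only if $J/Z_J$ is compact.
\end{thm}

\begin{proof}
The sets $J_n=\{h\in J\mid d(h\Lambda,\Lambda)\le n\}$ are compact and open, and they exhaust $J$.
So $J/Z_J$ is compact if and only if $J=Z_JJ_n$ for some $n$.
Over a quasi-compact open subset of $\Mbar$, both $p^m\rho_{L_0}$ and $p^m\rho_{L_0}^{-1}$ are isogenies for large $m$,
so its $k$-points lie in $\Omega_m$.
Together with Lemma \ref{lem:qc}, this shows that $Z_J\backslash\Mbar$ is quasi-compact if and only if
$\M(k)=Z_J\Omega_m$ for some $m$.

If $J=Z_JJ_n$, then Proposition \ref{prop:bounded} gives $\M(k)=Z_JJ_n\Omega_m=Z_J\Omega_{m+n}$.
Conversely, suppose that $\M(k)=Z_J\Omega_m$, and fix $x\in\Omega_m$.
For $h\in J$ there is $z\in Z_J$ with $zhx\in\Omega_m$, and the triangle inequality gives $zh\in J_{2m}$.
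Hence $J=Z_JJ_{2m}$.
\end{proof}

\end{document}
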